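\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newcommand{\av}[1]{\langle #1\rangle}

\title{An Optimal Generalized Uncertainty Principle from a Mediating Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The optimal uncertainty principle is determined for a stationary scalar field whose conformal factor is the exponential of the Bohm quantum potential.
In every dimension $d$ and at every length scale, the minimum-uncertainty density is proved to exist, to be unique up to translation, and to have compact support. It solves a wave equation coupled to a diffusion equation for a mediating field.
Heisenberg's constant $d^2/4$ is thereby replaced with a function which increases strictly, as the state is localized, to a Bessel constant $C_d$.
The leading correction to Heisenberg's relation is found to be positive, with optimal coefficient $(d+2)/(4dm^2)$.
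A closed-form inequality with two optimal constants is further proved for every nonnegative, nondecreasing and convex conformal factor.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
Heisenberg's relation identifies both the least momentum spread compatible with a given localization and the states which attain it~\cite{Robertson}.
Its coupling to gravity is widely expected to produce a generalized uncertainty principle~\cite{KMM,QuoVadis}, of which one should ask the same two things.
When the generalization is postulated as a deformed commutator, much is known. Abdelkhalek et al.~\cite{Abdelkhalek} obtained the optimal relation for even convex deformations in one dimension, and Bosso, Petruzziello and Wagner~\cite{BPW} related the minimal length to a cut-off in wave number. Rudnicki~\cite{Rudnicki} has used such a deformation as the input for a nonlinear wave equation.

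Conformal theories offer a different route.
In the geometric reading of Bohm's theory~\cite{Bohm,Shojai,GabayJoseph}, the quantum potential $Q$ enters the metric through a conformal factor $\Omega^2=e^{Q}$, which is imposed by a Lagrange multiplier $\lambda$.
Gabay~\cite{Gabay} called $\lambda$ the mediating field and proposed that the theory obeys $\Delta x\,\Delta P\geq\frac{\hbar}{2}|1-\mathcal{E}|$, where $\mathcal{E}$ depends on the state and the right-hand side lies between $0$ and $\hbar/2$.
That argument is heuristic, and it requires $\lambda$ to be nearly aligned with the density. The misaligned case was left open.

The rigorous results which we know of cover two limits.
The mean of $Q$ is a Fisher information, and the Cram\'er--Rao bound for it underlies the strengthened uncertainty relations of Hall~\cite{Hall}, Nicacio and Falciano~\cite{Nicacio}, and Bloch and Cohen~\cite{Bloch}. These treat $\Omega^2$ to linear order.
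When $Q$ is constant, the amplitude is a Dirichlet eigenfunction, and the sharp bound on its variance is Chiti's~\cite{Chiti,AB}.
Higher-order relations have also been studied~\cite{Cazacu,Bobkov}, but for functionals built from integer powers of derivatives.
To our knowledge, no optimal bound has been given for the full conformal factor.

In this work we find that bound, with no assumption of alignment.
We first prove a weighted uncertainty relation for every pair of fields satisfying a certain force balance. The proof combines Talenti's symmetrization~\cite{Talenti} with mass transport in the manner of~\cite{CNV}, and its central identity is a weighted radial analogue of one of Kolesnikov's~\cite{Kolesnikov}.
A fixed-point argument then supplies the pair which is optimal at each length scale. The resulting bound joins the Cram\'er--Rao constant to Chiti's.
The short-distance pair is found explicitly, and it extends Chiti's inequality to arbitrary states and convex conformal factors.
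Finally, we bound the energy of a localized stationary solution for an arbitrary mediating field.

\section{Theory}\label{sec:theory}
We set $c=1$ and $\ell=\hbar/m$, and work in flat spacetime with $d\geq1$ spatial dimensions and signature $(+,-,\dots,-)$.
For $\varphi=\sqrt{\rho}\,e^{iS/\hbar}$, the constraint and the density equation of~\cite{Gabay} can be written as
\begin{gather}
\Omega^2=e^{Q},\qquad Q=\ell^2\,\frac{\Box\sqrt\rho}{\sqrt\rho},\\
\rho\,\Omega^2\bigl(\nabla_\mu S\nabla^\mu S-m^2\Omega^2\bigr)+\frac{\hbar^2}{2\Upsilon_0}\nabla_\mu\Bigl(\rho\nabla^\mu\frac{\lambda}{\rho}\Bigr)=0. \label{EoM}
\end{gather}
Here, $\Upsilon_0$ is a constant, and alignment means $\lambda=\rho$.
We consider stationary densities. Some such restriction is necessary, since in one dimension a profile $\rho(t-x)$ has $Q=0$ however narrow it is.
With $u=\sqrt\rho$, the constraint becomes the stationary wave equation
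\begin{equation}
(\nabla^2+q)u=0,\qquad Q=\ell^2q,
\end{equation}
which defines $q$ wherever $u>0$. We write $\av{g}=\int g\rho\,d^dx$.

By a \emph{state} we mean a bounded continuous function $u\geq0$ in $H^1(\mathbb{R}^d)$, of class $C^2$ on $\{u>0\}$, with $\av{1}=1$ and with $\av{|x|^2}$ and $\av{q_+}$ finite.
Nodes and compact support are allowed. The last condition costs nothing, since $\av{\Phi(Q)}$ is otherwise infinite for every nonconstant, nonnegative, nondecreasing convex $\Phi$.
States can be integrated by parts:
\begin{equation}
\int q\,u\,v\,d^dx=\int\nabla u\cdot\nabla v\,d^dx,\qquad v=h\,\psi(u), \label{IBP}
\end{equation}
whenever $h$ is bounded and Lipschitz and $\psi$ is Lipschitz with $\psi(0)=0$.
To see this, use the test function $\phi_N h\,\psi((u-1/N)_+)$, where the $\phi_N$ are standard cut-offs increasing to $1$.
It has compact support in $\{u>0\}$ and converges to $v$ weakly in $H^1$.
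For $v=u$, monotone convergence applied to $q_\pm$ gives $\av{|q|}<\infty$ and $\av{q}=\int|\nabla u|^2$. Dominated convergence then gives the general case.

Let $\Sigma$ be the position covariance matrix and $(\Delta x)^2=\operatorname{tr}\Sigma$.
Our bounds also hold for a smaller width $\sigma$, defined from the symmetric decreasing rearrangement $u_*$ of $u$:
\begin{equation}
\sigma^2=\int|x|^2u_*^2\,d^dx\;\leq\;d\,(\det\Sigma)^{1/d}\;\leq\;(\Delta x)^2. \label{widths}
\end{equation}
The first inequality holds because rearrangement lowers the second moment and is unaffected by volume-preserving affine maps.
Since the centred ball is the only set of given volume with least second moment, $\sigma=\Delta x$ only if $u$ is a translate of $u_*$.
In this notation the Cram\'er--Rao bound and Jensen's inequality give
\begin{equation}
(\Delta x)^2\av{q}\geq\frac{d^2}{4},\qquad \ln\av{\Omega^2}\geq\frac{d^2}{4}\frac{\ell^2}{(\Delta x)^2}. \label{CR}
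\end{equation}

It remains to define the momentum spread.
The operator $\hat P=e^{-\hat p^2/2m^2}\hat p$ suggested in~\cite{Gabay} does not serve this purpose.
In one dimension, with $\hat p^2\geq0$, its commutator with $\hat x$ is $i\hbar(1-\hat p^2/m^2)e^{-\hat p^2/2m^2}$, which has one more factor than was assigned to it.
A Gaussian of momentum width $s$ centred at $p=m$ has $\Delta x\,\Delta P=O(s)$, while the proposed lower bound tends to $\hbar e^{-1/2}/2$.
We instead read the momentum from the Hamilton--Jacobi relation $\nabla_\mu S\nabla^\mu S=m^2\Omega^2$, which says that $E^2-m^2=|\nabla S|^2+m^2(\Omega^2-1)$. Thus
\begin{equation}
(\Delta P)^2=\operatorname{Var}(\nabla S)+m^2\av{\Omega^2-1}. \label{DP}
\end{equation}
For the linear factor $\Omega^2=1+Q$, this is exactly the usual variance of $\hat p$, by (\ref{IBP}).
The optimal uncertainty principle is therefore fixed by the least value of $\av{\Omega^2}$ at a given $\Delta x$.

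\section{Wave Equation}\label{sec:wave}
In this section we compare an arbitrary solution of the wave equation with a radial reference solution carrying a weight $w=\lambda/\rho_0$.
The subscript $0$ marks quantities of the reference state, and
\[
Lw=\rho_0^{-1}\nabla\cdot(\rho_0\nabla w).
\]
A radial state $u_0$ with support $r\leq R$ and a radial function $w$ are said to form a \emph{balanced pair} if both are $C^3$ on $(0,R)$ with bounded second derivatives, if
\begin{equation}
u_0'(0)=w'(0)=0,\quad u_0(R)=w(R)=w'(R)=0,\quad u_0'<0\text{ on }(0,R],\quad w'\leq0,
\end{equation}
and if, for some constant $\mu>0$,
\begin{equation}
w\,q_0'-\tfrac12(Lw)'=-2\mu r. \label{balance}
\end{equation}
We shall prove the following. \emph{For a balanced pair, $\av{wq_0}_0=\mu\sigma_0^2$. For every state $u$ there is a function $\tilde w$, distributed under $\rho$ as $w$ is under $\rho_0$, such that
\begin{equation}
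\sigma^2\av{\tilde wq}\geq\sigma_0^2\av{wq_0}_0. \label{weighted}
\end{equation}
Equality is possible only if $u_*$ is a dilate of $u_0$.}

Let $\omega$ be the area of the unit sphere, with $\omega=2$ for $d=1$, and put
\[
n=\frac{d-1}{2},\quad f=\omega r^{d-1}u_0^2,\quad \gamma=-\frac{u_0'}{u_0},\quad z=-w',\quad \alpha=\frac{f'}{f}=\frac{2n}{r}-2\gamma.
\]
Then $q_0=\gamma'-\gamma^2+2n\gamma/r$ and $Lw=-(z'+\alpha z)$.
We introduce the radial and tangential stresses
\begin{equation}
\Pi=w\gamma'+\frac{z'}{2},\qquad T=\frac{1}{r}\Bigl(w\gamma+\frac z2\Bigr)\geq0.
\end{equation}
With $\delta=R-r$, we have $u_0\asymp\delta$, $z=O(\delta)$ and $w=O(\delta^2)$ near the edge. Hence $\Pi$ and $T$ are bounded and $T=O(\delta)$.
Differentiation gives $wq_0'-\frac12(Lw)'=\Pi'+\alpha\Pi-2nT/r$, so that
\begin{equation}
(f\Pi)'=f\Bigl(\frac{2nT}{r}-2\mu r\Bigr),\qquad (rT)'=\Pi-z\gamma. \label{stress}
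\end{equation}

These equations force $\Pi\geq0$.
For $d=1$, the function $f\Pi$ decreases to zero.
For $d\geq2$, suppose that $\Pi<0$ on a maximal interval. Then $f\Pi$ vanishes at both of its ends.
On that interval $rT'=\Pi-T-z\gamma<0$, so $2nT/r-2\mu r$ is decreasing.
Thus $(f\Pi)'$ changes sign at most once, from positive to negative, which is incompatible with $f\Pi<0$.

Now take any state. Since (\ref{weighted}) is invariant under dilations, we may assume $\sigma=\sigma_0$.
Let $R_*\leq\infty$ be the radius of the support of $u_*$, and let $f_*(y)=\omega y^{d-1}u_*(y)^2$.
We use the P\'olya--Szeg\H{o} inequality $\|\nabla v_*\|_2\leq\|\nabla v\|_2$ for nonnegative $v\in H^1$~\cite{LiebLoss}. In particular, $u_*$ is locally absolutely continuous.
Define the increasing $C^1$ bijection $Y:(0,R)\to(0,R_*)$ and the transported weight $w_*$ by
\begin{equation}
\int_0^{Y(r)}f_*\,dy=\int_0^rf\,dr,\qquad w_*(Y(r))=w(r).
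\end{equation}
By Ryff's theorem~\cite[Ch.~2, \S7]{BS}, there is a measurable function $\mathcal{R}$ on $\{u>0\}$ such that $u=u_*(\mathcal{R})$ almost everywhere and $\{\mathcal{R}<y\}$ has the volume of the ball of radius $y<R_*$.
The function $\tilde w=w_*(\mathcal{R})$ then has the required distribution.

We first reduce to the radial profile.
For $\tau>0$ let $\Psi(\tau)=\int_{u>\tau}qu\,d^dx$.
Since $\nabla^2u=0$ almost everywhere on each level set, $\Psi$ is continuous and $\int_{\mathcal{R}<y}qu\,d^dx=\Psi(u_*(y))$.
Applying (\ref{IBP}) and the P\'olya--Szeg\H{o} inequality to $v=\min\{(u-\tau_1)_+,\tau_2-\tau_1\}$ gives
\[
\int_{\tau_1}^{\tau_2}\Psi\,d\tau=\int_{\tau_1<u<\tau_2}|\nabla u|^2d^dx\geq\int_{\tau_1<u_*<\tau_2}|\nabla u_*|^2d^dx.
\]
Hence $\Psi\geq0$. Putting $\tau_i=u_*(y_i)$ and differentiating yields Talenti's inequality $\Psi(u_*(y))\geq\omega y^{d-1}|u_*'(y)|$ for almost every $y$.
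The product $w_*u_*$ decreases to zero, so Fubini's theorem gives
\begin{equation}
\av{\tilde wq}=\int_0^{R_*}|(w_*u_*)'|\,\Psi(u_*)\,dy\geq\int_0^{R_*}\omega y^{d-1}u_*'(w_*u_*)'\,dy
=\int_0^Rf\bigl(w\tilde\gamma^2+z\eta\tilde\gamma\bigr)dr. \label{radial}
\end{equation}
Here, $\tilde\gamma=-(u_*'/u_*)(Y)\geq0$ and $\eta=1/Y'$.

Put $\xi=r/Y$ and $\chi=\eta-\xi$.
Differentiating $\xi$, and the logarithm of $f_*(Y)=f\eta$, we find
\[
\xi'=\frac{\xi\chi}{r\eta},\qquad \tilde\gamma=\eta\gamma-\zeta,\qquad \zeta=\frac{\eta'}{2}+\frac{n\chi}{r}.
\]
It follows that $w\tilde\gamma^2+z\eta\tilde\gamma=\eta^2(w\gamma^2+z\gamma)-2rT\eta\zeta+w\zeta^2$.
The second equation of (\ref{stress}) and the relation $\eta'=\chi'+\xi'$ give, respectively,
\begin{align}
\eta^2(w\gamma^2+z\gamma)-2rT\eta\zeta&=-\frac{(frT\eta^2)'}{2f}+\frac{\Pi\eta^2}{2}+nT(\xi^2-\chi^2), \label{id1}\\
w\zeta^2&=\frac{n\,(fw\chi^2/r)'}{2f}+nT\chi^2+\frac{w\eta'^2}{4}+\frac{nw\chi^2}{r^2}\Bigl(\frac12+\frac{\xi}{\eta}\Bigr). \label{id2}
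\end{align}
The terms $nT\chi^2$ cancel in the sum, and the last two terms of (\ref{id2}) are nonnegative.

Consider the boundary terms which arise on integrating this sum against $f$.
As $r\to0$, both $\eta$ and $\xi$ tend to $(u_*(0)/u_0(0))^{2/d}$. Therefore $\chi\to0$ and both boundary terms vanish.
As $r\to R$, the term $nfw\chi^2/2r$ is nonnegative and can be discarded.
The Cauchy--Schwarz inequality gives
\[
f\eta=f_*(Y)\leq2\omega\int_Y^\infty u_*|u_*'|\,y^{d-1}dy\leq2\|\nabla u_*\|_2\Bigl(\int_r^Rf\Bigr)^{1/2}=O(\delta^{3/2}),
\]
so the other term is $frT\eta^2=O(\delta^2)$. We arrive at
\begin{equation}
\av{\tilde wq}\geq\frac12\int_0^Rf\bigl(\Pi\eta^2+2nT\xi^2\bigr)dr. \label{stressbound}
\end{equation}

Next, multiply the first equation of (\ref{stress}) by $Y$ and integrate:
\begin{equation}
\int_0^Rf\Bigl(\Pi Y'+2nT\frac Yr\Bigr)dr=2\mu\int_0^RfrY\,dr. \label{virial}
\end{equation}
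The boundary term $f\Pi Y$ vanishes, because $Y(0)=0$ and because $Y^2\int_r^Rf\leq\sigma^2$ implies $Y=O(\delta^{-3/2})$.
The same identity with $Y=r$ reads $\int f(\Pi+2nT)\,dr=2\mu\sigma_0^2$.
Since $\Pi,T\geq0$, we may insert $\eta^2\geq3-2Y'$ and $\xi^2\geq3-2Y/r$ into (\ref{stressbound}). Using $\int fY^2dr=\sigma_0^2$, the result is
\begin{equation}
\av{\tilde wq}\geq3\mu\sigma_0^2-2\mu\int_0^RfrY\,dr=\mu\sigma_0^2+\mu\int_0^Rf\,(Y-r)^2dr.
\end{equation}
For $u=u_0$ we have $Y=r$, and every step is an equality, so $\av{wq_0}_0=\mu\sigma_0^2$.
This proves (\ref{weighted}). Equality requires $Y=r$, that is, $u_*=u_0$.

To pass to the conformal factor, normalize $\av{w}_0=1$.
The Gibbs inequality $\ln\av{e^Q}\geq\av{\tilde wQ}-\av{\tilde w\ln\tilde w}$ then shows that each balanced pair gives a bound for all states:
\begin{equation}
\ln\av{\Omega^2}\geq k\,\frac{\ell^2}{\sigma^2}-D,\qquad k=\sigma_0^2\av{wq_0}_0>0,\qquad D=\av{w\ln w}_0>0. \label{line}
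\end{equation}
Here, $D=\int\lambda\ln(\lambda/\rho_0)$ is the relative entropy of the mediating field and the density, and so measures their misalignment.
The reference state attains (\ref{line}) when $w$ is proportional to its own conformal factor. We now construct such pairs.

\section{Diffusion Equation}\label{sec:diff}
We shall prove that, \emph{for every $\epsilon>0$, there is a balanced pair $(u_\epsilon,w)$ with $\ell^2/(\Delta x)^2=\epsilon$ and $w\propto\Omega^2$.}
For such a pair, (\ref{balance}) integrates to a stationary diffusion equation, and the full system is
\begin{equation}
\bigl(\ell^2\nabla^2+\ln\Omega^2\bigr)u=0,\qquad
\Omega^2-\frac{\ell^2}{2\rho}\nabla\cdot\bigl(\rho\nabla\Omega^2\bigr)=a-b|x|^2. \label{system}
\end{equation}
Here, $a$ and $b$ are positive constants, and both $u$ and $\Omega^2$ vanish on a sphere $|x|=R$.
With $\lambda\propto\rho\,\Omega^2$, the diffusion term is the one which appears in (\ref{EoM}).

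We work on the unit ball, where $t=\ell^2/R^2$ becomes an unknown, and omit the subscript $0$.
Let $M\geq1$ and $0<t_0<\epsilon$ be chosen below. Consider the closed convex set
\[
\mathcal{K}=\bigl\{W\in C[0,1]:\ W\text{ nonincreasing},\ W(0)=1,\ W\geq e^{-M}(1-r)^3\bigr\}.
\]
Given $(W,t)\in\mathcal{K}\times[t_0,\epsilon]$, let $u$ be the positive normalized Dirichlet ground state of $-\nabla^2-t^{-1}\ln W$, with eigenvalue $\kappa>0$.
It is radial, and $q=\kappa+t^{-1}\ln W$ is nonincreasing.
Uniqueness for the radial equation, whose coefficients are integrable near $r=1$, gives $u'(1)<0$.
The function $r^{d-1}u'=-\int_0^rqu\,s^{d-1}ds$ first decreases from zero and can then only increase to $u'(1)$. Hence $u'<0$ on $(0,1]$.

The potentials $-t^{-1}\ln W$ are monotone and are dominated by one function lying in every $L^s$ with $s<\infty$.
They therefore depend continuously on $(W,t)$ in $L^s$, and form a relatively compact set there.
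For large $s$, elliptic regularity makes $u\in C^1[0,1]$ a continuous function of the potential.
By compactness, $u/(1-r)$ lies between two positive constants throughout $\mathcal{K}\times[t_0,\epsilon]$.

With $f$, $\gamma$, $\alpha$ and $L$ formed from $u$, let $F$ be the unique minimizer of
\[
\int_0^1f\Bigl[\frac t2F'^2+(F+r^2)^2\Bigr]dr.
\]
Truncation shows that $-1\leq F\leq0$.
The minimizer obeys $F-\frac t2LF=-r^2$, and $fF'$ vanishes at both ends.
Put $z=-F'$. Integrating from either end gives
\begin{equation}
|z|\leq\frac{2}{tf}\min\Bigl\{\int_0^rf,\int_r^1f\Bigr\}=O\bigl(r(1-r)\bigr), \label{zupper}
\end{equation}
uniformly on $\mathcal{K}\times[t_0,\epsilon]$. Differentiating instead gives
\begin{equation}
\mathcal{A}z:=z-\frac t2\Bigl(\frac{(fz)'}{f}\Bigr)'=z-\frac t2(z'+\alpha z)'=2r.
\end{equation}
At a negative interior minimum of $fz$ one would have $\mathcal{A}z<0$. The operator $\mathcal{A}$ thus obeys the maximum principle, and $z\geq0$.

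We need a lower bound on $z$ which does not depend on $t_0$.
Below, $A$ denotes constants depending only on $d$. Fix $r\in[\frac12,1)$ and let $\delta=1-r$.
On $[r,r+\delta/2]$ we have $q\geq-K$, where $tK=M+3\ln(2/\delta)$, and
\[
\gamma'=\gamma^2+q-2n\gamma/r .
\]
If $\gamma(r)$ exceeded $\max\{2\sqrt K,8d,4/\delta\}$, then $\gamma'\geq\gamma^2/2$ would hold from $r$ onwards in this interval, and $\gamma$ would blow up inside it.
Hence $t\gamma^2\leq A(M+\epsilon)/\delta^2$.
Moreover, $u$ is positive and $-\nabla^2u\geq q(r)u$ on the ball of radius $r$. So $q(r)$ is at most the first Dirichlet eigenvalue of that ball, and $\gamma'\leq\gamma^2+A$.
Together these estimates give
\[
t\alpha^2\leq\frac{A(M+\epsilon)}{\delta^2},\qquad -t\alpha'\leq\frac{A(M+\epsilon)}{\delta^2}.
\]
The function $z_1=(r-\frac12)(1-r)^2$ therefore satisfies $\mathcal{A}z_1\leq A(M+\epsilon)$ on $(\frac12,1)$, where $\mathcal{A}z\geq1$.
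The maximum principle gives $z\geq z_1/[A(M+\epsilon)]$ there.
Integrating, and using the monotonicity of $F$ for $r<\frac12$, we obtain
\begin{equation}
F(r)-F(1)\geq\frac{(1-r)^3}{A_1(M+\epsilon)},\qquad 0\leq r\leq1,
\end{equation}
with $A_1$ depending only on $d$. Choose $M$ so that $e^M\geq A_1(M+\epsilon)$.

The number $b=1/(F(0)-F(1))$ now lies in $[1,e^M]$, and
\begin{equation}
(W,t)\longmapsto\Bigl(b\,\bigl(F-F(1)\bigr),\ \max\{t_0,\epsilon\sigma^2\}\Bigr)
\end{equation}
maps $\mathcal{K}\times[t_0,\epsilon]$ into itself.
Its image is relatively compact by (\ref{zupper}). It is continuous because any limit of the minimizers $F$ solves the limiting problem, whose solution is unique.
Schauder's theorem provides a fixed point, at which
\begin{equation}
W=e^{t(q-\kappa)},\qquad W-\frac t2LW=a-br^2,\qquad W(1)=0, \label{fixed}
\end{equation}
with $a=-bF(1)$.
These equations make $u$ and $W$ smooth on $(0,1)$ and $u$ of class $C^2$ at the origin.
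Together with (\ref{zupper}) and the boundedness of $qu$, they also bound $u''$ and $W''$.
Differentiating (\ref{fixed}) shows that $u$ and $w=W/\av{W}$ form a balanced pair with $\mu=b/(t\av{W})$.

It remains to exclude $t=t_0>\epsilon\sigma^2$.
Since $w$ is an increasing function of $q$, section~\ref{sec:wave} and (\ref{CR}) give
\[
\mu\sigma^2=\av{wq}\geq\av{q}\geq\frac{d^2}{4\sigma^2}.
\]
Averaging the second equation of (\ref{fixed}) gives $a=\av{W}+b\sigma^2$. Evaluating it at the origin, where $LW\leq0$, gives $a\geq1$.
In the case to be excluded, we would then have
\[
1\leq b\Bigl(\frac{4\sigma^4}{td^2}+\sigma^2\Bigr)\leq e^Mt_0\Bigl(\frac{4}{d^2\epsilon^2}+\frac1\epsilon\Bigr).
\]
This is false for small $t_0$, because $M$ was chosen independently of $t_0$.
Thus $t=\epsilon\sigma^2$, and dilating the ball to radius $R=\ell/\sqrt t$ produces the required pair.

Let $G_d(\epsilon)$ be the value of $\ln\av{\Omega^2}$ in the state $u_\epsilon$, and let $k_\epsilon,D_\epsilon$ be the constants of (\ref{line}) for its pair.
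Since $w=\Omega^2/\av{\Omega^2}$, we have $G_d(\epsilon)=k_\epsilon\epsilon-D_\epsilon$.
Applying (\ref{line}) for the pair $\epsilon'$ to the state $u_\epsilon$ gives
\[
G_d(\epsilon)=\max_{\epsilon'>0}\,\bigl(k_{\epsilon'}\epsilon-D_{\epsilon'}\bigr).
\]
Therefore $G_d$ is convex and strictly increasing. Because $D_{\epsilon'}>0$, the ratio $G_d(\epsilon)/\epsilon$ is strictly increasing as well.
Choosing the pair with $\epsilon=\ell^2/\sigma^2$ in (\ref{line}), we reach the main result. \emph{Every state satisfies
\begin{equation}
\ln\av{\Omega^2}\;\geq\;G_d\Bigl(\frac{\ell^2}{\sigma^2}\Bigr)\;\geq\;G_d\Bigl(\frac{\ell^2}{(\Delta x)^2}\Bigr), \label{main}
\end{equation}
and the two ends are equal if and only if $u$ is a translate of $u_\epsilon$ with $\epsilon=\ell^2/(\Delta x)^2$.}
Indeed, equality requires both $u_*=u_\epsilon$ and $\sigma=\Delta x$.
In particular, (\ref{system}) has exactly one balanced solution for each width, and this solution determines $G_d$.

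\section{Uncertainty Principle}\label{sec:gup}
We now make (\ref{main}) explicit at short and at long distances.
Let $j$ be the first positive zero of the Bessel function $J_\nu$, with $\nu=d/2-1$, and define
\begin{equation}
C_d=\frac{2j^2+d(d-4)}{6},\qquad \theta_d=\frac2d+\frac{d-4}{j^2}.
\end{equation}
Take $u_0\propto r^{-\nu}J_\nu(r)$ on $r\leq j$, so that $q_0=1$, and let
\begin{equation}
w_1=\frac d2\,(j^2-r^2)+2r^2+r\,(j^2-r^2)\frac{u_0'}{u_0}. \label{wBessel}
\end{equation}
This function is smooth on the closed ball and vanishes at $r=j$, since that zero of $u_0$ is simple.
The operator $\nabla^2+1$ sends $r^2u_0$, $ru_0'$ and $r^3u_0'$ to
\[
2d\,u_0+4ru_0',\qquad -2u_0,\qquad -6r^2u_0+(8-2d)ru_0',
\]
respectively. Hence
\begin{equation}
u_0Lw_1=(\nabla^2+1)(w_1u_0)=6(r^2-C_d)\,u_0. \label{LwBessel}
\end{equation}
Since $fw_1'$ vanishes at both ends, integration gives $\sigma_0^2=C_d$.
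It also shows that $w_1'<0$ on $(0,j)$ and that $w_1'(j)=0$.
So $u_0$ and $w=w_1/(3C_d)$ form a balanced pair with $\mu=1/C_d$.
For this pair, $\av{w}_0=\av{wq_0}_0=\mu\sigma_0^2=1$ and $k=C_d$, while $\max w=w(0)=1/\theta_d$.
Its misalignment is the explicit integral
\[
D_d=\av{w\ln w}_0,\qquad 0<D_d\leq\ln(1/\theta_d).
\]

Let $\Phi$ be any nonnegative, nondecreasing convex function.
As $\theta_d\tilde w\leq1$, Jensen's inequality gives $\av{\Phi(Q)}\geq\theta_d\av{\tilde w\,\Phi(Q)}\geq\theta_d\,\Phi(\av{\tilde wQ})$.
By (\ref{weighted}) and (\ref{line}), \emph{every state satisfies
\begin{equation}
\av{\Phi(Q)}\geq\theta_d\,\Phi\Bigl(\frac{C_d\,\ell^2}{\sigma^2}\Bigr),\qquad
\ln\av{\Omega^2}\geq\frac{C_d\,\ell^2}{\sigma^2}-D_d, \label{closed}
\end{equation}
and the same inequalities hold with $\Delta x$ in place of $\sigma$. None of the constants $C_d$, $\theta_d$ and $D_d$ can be improved.}
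In three dimensions, for example,
\begin{equation}
\av{\Phi(Q)}\geq\Bigl(\frac23-\frac1{\pi^2}\Bigr)\,\Phi\Bigl(\Bigl(\frac{\pi^2}{3}-\frac12\Bigr)\frac{\ell^2}{(\Delta x)^2}\Bigr).
\end{equation}
The constant $C_d$ is the one in Chiti's inequality $q\,(\Delta x)^2\geq C_d$ for Dirichlet ground states~\cite{Chiti,AB}.
The present bound shows that, in any state, this value is reached by the mean of $q$ over the fraction $\theta_d$ of the probability on which $q$ is largest.

To prove optimality, write $\epsilon=\ell^2/(\Delta x)^2$.
The dilates of $u_0$ have $Q=C_d\epsilon$ throughout their support.
Taking $\Phi(Q)=(Q-C_d\epsilon)_+$ in the first inequality, and $\epsilon\to\infty$ in the second, shows that $C_d$ cannot be increased, whatever the other constants are.

For those constants, let $h$ be smooth and radial on the closed ball, and let $v_\tau$ be the normalized Dirichlet ground state of $-\nabla^2-\tau h$.
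Its potential is $q_\tau=\kappa_\tau+\tau h$, and first-order perturbation theory gives $\kappa_\tau=1+O(\tau)$ and $\|v_\tau-u_0\|_2=O(\tau)$.
By (\ref{LwBessel}) and Green's identity,
\begin{align*}
(\Delta x)^2-C_d&=2\int(r^2-C_d)\,u_0v_\tau\,d^dx+O(\tau^2)\\
&=C_d\int wu_0\,(\nabla^2+1)v_\tau\,d^dx+O(\tau^2)=-C_d\av{w(q_\tau-1)}_0+O(\tau^2).
\end{align*}
Thus $(\Delta x)^2q_\tau=C_d[1+\tau(h-\av{wh}_0)]+O(\tau^2)$ uniformly on the ball.
Set $\tau=1/(C_d\epsilon)$ and dilate the state to width $\ell/\sqrt\epsilon$. At corresponding points,
\begin{equation}
Q=C_d\epsilon+h-\av{wh}_0+O(1/\epsilon). \label{trial}
\end{equation}

For $h\geq0$ and $\Phi(Q)=(Q-C_d\epsilon+\av{wh}_0)_+$, the ratio $\av{\Phi(Q)}/\Phi(C_d\epsilon)$ tends to $\av{h}_0/\av{wh}_0$ as $\epsilon\to\infty$.
This approaches $1/w(0)=\theta_d$ as $h$ concentrates at the origin, so $\theta_d$ is optimal.
For $h=\ln(w+s)$ with $s>0$, equation (\ref{trial}) gives
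\[
\ln\av{\Omega^2}-C_d\epsilon\longrightarrow\ln(1+s)-\av{w\ln(w+s)}_0 .
\]
The right-hand side approaches $-D_d$ as $s\to0$. So $D_d$ is optimal too, and with (\ref{closed}) we obtain
\begin{equation}
G_d(\epsilon)=C_d\,\epsilon-D_d+o(1),\qquad\epsilon\to\infty. \label{UV}
\end{equation}

At long distances the corresponding expansion is
\begin{equation}
e^{G_d(\epsilon)}=1+\frac{d^2}{4}\,\epsilon+\frac{d^3(d+2)}{32}\,\epsilon^2+o(\epsilon^2),\qquad\epsilon\to0. \label{IR}
\end{equation}
To prove it, use units in which $\Delta x=1$, so that $Q=\epsilon q$.
The Gaussian $u_g\propto e^{-dr^2/4}$ has $q_g=d^2/2-d^2r^2/4$, with $\av{q_g}_g=d^2/4$ and $\av{q_g^2}_g=d^3(d+2)/16$. This gives the upper bound.

For the minimizers, (\ref{CR}) and Jensen's inequality give $d^2/4\leq\av{q}\leq G_d(\epsilon)/\epsilon$, so $\av{q}\to d^2/4$.
Their energy in the oscillator $-\nabla^2+d^2r^2/4$ therefore tends to the ground energy $d^2/2$. The spectral gap then implies that they converge to $u_g$ in $H^1$.
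For $h\in C_c^\infty$, the tangent to the exponential at $\ln(1+\epsilon h)$ gives
\[
e^{\epsilon q}\geq1+\epsilon q+\epsilon^2\bigl(hq-h^2/2\bigr)-O(\epsilon^3).
\]
By (\ref{IBP}), $\av{hq-h^2/2}$ converges to its Gaussian value. The supremum of that value over $h$ is $\av{q_g^2}_g/2$, which proves (\ref{IR}).

The same expansion results if $\av{\Omega^2}$ is replaced by the expectation of the operator $e^{\ell^2\mathcal{D}_\mu\mathcal{D}^\mu}$ of~\cite{Gabay}, where $\mathcal{D}_\mu=\nabla_\mu-\frac{i}{\hbar}\nabla_\mu S$.
For a stationary density that expectation is $\int e^{\ell^2|\mathbf{k}|^2}|\hat u(\mathbf{k})|^2d^d\mathbf{k}$, with $\hat u$ the unitary Fourier transform.
The Gaussian again gives the upper bound. The lower bound follows from $e^s\geq1+s+s^2/2$ for $s\geq0$ and Fatou's lemma, since near-minimizers converge to $u_g$ as before.

Equations (\ref{UV}) and (\ref{IR}) show that $G_d(\epsilon)/\epsilon$ rises from $d^2/4$ to $C_d$. In three dimensions it rises from $9/4$ to $\pi^2/3-1/2$.
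The bound (\ref{CR}) thus underestimates the least $\av{\Omega^2}$ at every scale, and by an exponentially large factor at short distances.

We can now return to the momentum. By (\ref{DP}) and (\ref{main}), \emph{the generalized uncertainty principle is}
\begin{equation}
(\Delta P)^2\geq\operatorname{Var}(\nabla S)+m^2\biggl[\exp G_d\Bigl(\frac{\hbar^2}{m^2(\Delta x)^2}\Bigr)-1\biggr]. \label{GUP}
\end{equation}
It is attained by $u_\epsilon$ with any phase, and a quadratic phase gives $\operatorname{Var}(\nabla S)$ any nonnegative value.
Dropping that term therefore describes exactly the set of attainable pairs $(\Delta x,\Delta P)$.
Replacing the square bracket in (\ref{GUP}) by its linear part gives the weaker relation of~\cite{Bloch}.
By (\ref{IR}), the boundary of the attainable set at low momentum is
\begin{equation}
\Delta x\,\Delta P=\frac{d\hbar}{2}\biggl[1+\frac{d+2}{4d}\,\frac{(\Delta P)^2}{m^2}+o\Bigl(\frac{(\Delta P)^2}{m^2}\Bigr)\biggr].
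\end{equation}
This has the quadratic form of~\cite{KMM}, with a coefficient which is derived from the constraint.
At all momenta, (\ref{closed}) gives
\begin{equation}
\Delta x\geq\frac{\hbar}{m}\sqrt{\frac{C_d}{\ln\bigl(1+(\Delta P)^2/m^2\bigr)+D_d}}\,,
\end{equation}
and by (\ref{UV}) this is asymptotically attained.
There is consequently no minimal length, although localization below the Compton wavelength costs exponentially large momentum.

\section{Energy}
The same estimates constrain the solutions of (\ref{EoM}) without reference to the definition of $\Delta P$.
Suppose that $\rho$ and $\lambda$ are independent of time, that $\partial_tS=-E$, and that $\sqrt\rho$ is a state with $\av{\Omega^2}<\infty$.
The field may be confined by walls, or by a potential $U\geq0$ added to $m^2\Omega^2$.
Of the mediating field we require only that $\nabla\cdot(\rho\nabla(\lambda/\rho))$ be integrable with total integral zero, so that no flux escapes.
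Integrating (\ref{EoM}) then gives
\[
E^2\av{\Omega^2}=\av{\Omega^2(|\nabla S|^2+U)}+m^2\av{\Omega^4}\geq m^2\av{\Omega^4}.
\]
Since $\av{\Omega^2}\leq\av{\Omega^4}^{1/2}$, it follows that $E^2\geq m^2\av{e^{2Q}}^{1/2}$.
Applying (\ref{closed}) with $2\ell^2$ in place of $\ell^2$, we obtain
\begin{equation}
|E|\geq m\,\exp\biggl(\frac{C_d\,\ell^2}{2(\Delta x)^2}-\frac{D_d}{4}\biggr). \label{energy}
\end{equation}
The Bessel state in a spherical box, with $\lambda=\rho$ and $\nabla S=0$, solves (\ref{EoM}) with $E=m\exp[C_d\ell^2/2(\Delta x)^2]$.
Thus (\ref{energy}) is optimal at every width up to the factor $e^{D_d/4}\leq\theta_d^{-1/4}$, which is below $1.16$ in three dimensions.
No choice of the mediating field can lower the energy by more than this factor.

\section{Summary \& Outlook}
The exponential conformal constraint was shown to carry an optimal uncertainty principle in every dimension.
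Its minimum-uncertainty densities are compactly supported, and are the unique balanced solutions of a coupled wave and diffusion system.
The uncertainty product always exceeds Heisenberg's value, so the classical limit at high energy suggested in~\cite{Gabay} does not occur for the momentum spread (\ref{DP}).
At short distances the bound is governed by Chiti's constant, with a correction equal to the relative entropy of the mediating field and the density.
The same pair of fields gave an optimal closed-form inequality for all nonnegative, nondecreasing convex conformal factors, and an energy bound which does not require alignment.

These results concern stationary densities on a flat background, and $G_d$ is determined by (\ref{system}) without being known in closed form.
The gravitational equation for $\lambda$ was not used. The inequalities therefore hold whether or not it is imposed, but the minimizers are not claimed to satisfy it.
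Whether that equation excludes them, and so strengthens (\ref{GUP}) on the physical solutions, remains open.

\end{document}
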